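\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Sharper bounds for the Ramsey numbers of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph $H$ with $t$ vertices and density $\rho$ has Ramsey number $r(H)=O(t^6\,4^{\sqrt{2\rho}\,t})$. For graphs with $m$ edges and no isolated vertices this gives $r(H)\le 2^{(4+o(1))\sqrt m}$, where the previous record was $2^{32\sqrt m}$. The exponent improves by the same factor for any number of colours. We also determine $\log r(H)$, for each individual graph of density $\rho$, to within a factor $O((\log\log(8/\rho))^2)$. Both results come from a bound, with best possible exponent, on the number of cliques in an $H$-free graph.
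\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{Ramsey number} $r_k(H)$ is the least $N$ for which every $k$-colouring of the edges of $K_N$ contains a monochromatic copy of $H$. We write $r(H)=r_2(H)$. The classical estimate of Erd\H{o}s and Szekeres \cite{ES35} is $r(K_t)\le 4^t$, and their argument gives $r_k(K_t)\le k^{kt}$. The base $4$ was first lowered by Campos, Griffiths, Morris and Sahasrabudhe \cite{CGMS}.

How much smaller is the Ramsey number of a graph with fewer edges? Suppose that $H$ has $t$ vertices, none of them isolated, and $m=\rho\binom t2$ edges. Erd\H{o}s and Graham \cite{EG} conjectured that, when $m=\binom n2$, the complete graph $K_n$ has the largest Ramsey number. This suggests that $r(H)$ should be at most about $4^{\sqrt{2m}}\le 4^{\sqrt\rho\,t}$.

Following work of Alon, Krivelevich and Sudakov \cite{AKS}, Conlon \cite{C} proved that $r(H)\le 2^{c\sqrt\rho\log(2/\rho)t}$. Sudakov \cite{S} removed the logarithm by showing that $r(H)\le 2^{250\sqrt m}$. Very recently, Dragani\'c and Sudakov \cite{DS} found a new embedding method which gives $r_k(H)\le k^{16k\sqrt m}$ for all $k$, and so $r(H)\le 2^{32\sqrt m}$. Our main theorem divides their exponent asymptotically by eight.

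\begin{theorem}\label{Main}
For every $k\ge2$, every graph $H$ with $t$ vertices and $m$ edges satisfies
\[r_k(H)\le t^6\,k^{2k(\sqrt m+8)}.\]
In particular, if $H$ has density $\rho$, then $r(H)\le 2^{32}\,t^6\,4^{\sqrt{2\rho}\,t}$.
\end{theorem}

If there are no isolated vertices, then $t\le 2m$ and the bound is $k^{(2+o(1))k\sqrt m}$. This exponent is only $\sqrt2$ times the one that the Erd\H{o}s--Szekeres argument gives for a complete graph with $m$ edges. There is a companion result for the maximum degree.

\begin{theorem}\label{Degree}
For every $k\ge 2$, every graph $H$ with $t$ vertices and maximum degree $\Delta$ satisfies
\[r_k(H)\le t^4\,k^{2k(\Delta+5)}.\]
\end{theorem}

When $\Delta/\log t$ is large, this improves the bound $k^{8k\Delta}t$ of \cite{DS}. For example, if $\rho t/\log t\to\infty$, a random graph $H\in\mathcal G(t,\rho)$ satisfies $r(H)\le 2^{(4+o(1))\rho t}$ with probability tending to one.

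Graphs of the same density can have very different Ramsey numbers, so one would like an estimate that is accurate for each graph separately. The \emph{degeneracy} of $H$ is the least $d$ such that every subgraph has a vertex of degree at most $d$. It lies between $\rho t/2$ and $\sqrt\rho\,t$. A random colouring shows that $r(H)\ge 2^{d/2}$, and trivially $r(H)\ge t$. Conlon, Fox and Sudakov \cite{CFS} conjectured that these bounds give the right order, that is, $\log r(H)=\Theta(d+\log t)$. Greedy embedding proves this up to a factor of order $\min\{\log 2d,\log(2t/d)\}^2$; see \cite{CFLS,CFS}. We replace $\log(2t/d)$ by a double logarithm.

\begin{theorem}\label{Degenerate}
There is a constant $C$ such that every graph $H$ with $t$ vertices and degeneracy $d\ge1$ satisfies
\[\log r(H)\le C(\lambda^2d+\lambda\log t),\qquad\text{where }\lambda=\log\log(4t/d).\]
In particular, if $H$ has density $\rho$, then
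\[\tfrac13(d+\log t)\le\log r(H)\le C\,(\log\log(8/\rho))^2\,(d+\log t).\]
\end{theorem}

This theorem is aimed at dense graphs. For very sparse ones, the bound $r(H)\le 2^{O(d^2)}t$ of Chen and Lin \cite{CL}, which builds on work of Lee \cite{L}, is stronger.

The key theorem of \cite{DS} says that if $H$ has $t$ vertices and maximum degree $\Delta$, then an $H$-free graph on $N$ vertices has fewer than $2t^{2\Delta}N^{2\Delta}$ cliques of order $4\Delta$. Our main tool lowers the power of $N$ from $2\Delta$ to $\Delta$, which is best possible, and applies to cliques of every order. One consequence is an exact analogue of the Erd\H{o}s--Graham conjecture for the exponent in this counting problem.

\begin{theorem}\label{Cliques}
If $H$ has fewer than $\binom{n+1}2$ edges, then every $H$-free graph on $N$ vertices has $O_H(N^{n-1})$ cliques.
\end{theorem}

For $H=K_n$, the balanced complete $(n-1)$-partite graph attains this bound.

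Section \ref{Embedding} contains the embedding lemma and the proof of Theorem \ref{Cliques}. Theorems \ref{Main} and \ref{Degree} are proved in Section \ref{Density}, and Theorem \ref{Degenerate} in Section \ref{Degeneracy}. We finish by describing what remains open. Logarithms are to base $2$. An \emph{ordered $M$-clique} is a sequence of $M$ distinct, pairwise adjacent vertices. We write $\Gamma(\cdot)$ for the common neighbourhood of the vertices listed, which is the whole vertex set if the list is empty.

\section{An embedding lemma}\label{Embedding}

We use the scheme of Dragani\'c and Sudakov \cite{DS}. An ordered clique guides the embedding, and in each round one of its vertices is given up and an independent set of $H$ is embedded. In their count, each neighbour of an unembedded vertex $v$ costs two factors of $N$: one to specify its image, and one for the round in which it keeps $v$ waiting.

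The new idea is to give priority to the vertices with the most candidates and to choose images at random. A neighbour that keeps $v$ waiting then has at least as many candidates as $v$. The small probability of its receiving any specified image cancels the second factor of $N$.

We also allow a set $X$ of vertices to be embedded in advance. This is needed only in Section \ref{Degeneracy}. When $X=\emptyset$, the lemma bounds the number of all ordered $M$-cliques.

\begin{lemma}\label{Key}
Let $H$ be a graph with at most $t$ vertices, and let $X\subseteq V(H)$ be such that every vertex outside $X$ has degree at most $\Delta$ in $H$. Let $M,N\ge1$, and let $G$ be an $H$-free graph with at most $N$ vertices. Then at most
\[(8t^2)^M(2N)^\Delta\]
ordered $M$-cliques of $G$ have a copy of $H[X]$ in their common neighbourhood.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of these cliques. For each $W=(w_1,\dots,w_M)\in\mathcal W$, fix an embedding of $H[X]$ in $\Gamma(W)$. We extend it at random in $M$ rounds.

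At the start of round $i$, give each unembedded vertex $v$ the \emph{candidate set} $C_i(v)$, consisting of the common neighbours of $w_{i+1},\dots,w_M$ and of the images of the embedded neighbours of $v$. Vertices of $G$ that are already in use are not removed from this set. Now go through the unembedded vertices in non-increasing order of $|C_i(v)|$, breaking ties by a fixed rule. When $v$ is reached, embed it if $|C_i(v)|\ge2t$ and no neighbour of $v$ has been embedded during this round. Its image is chosen uniformly from the unused vertices of $C_i(v)$.

This maintains a partial embedding of $H$. Since fewer than $t$ vertices are in use, any particular image for $v$ has probability at most $2/|C_i(v)|$. Moreover, every image chosen before round $i$ is adjacent to $w_i$, so
\begin{equation}\label{witness}
w_i\in C_i(v)\quad\text{for every $v$ that is unembedded at the start of round $i$.}
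\end{equation}

The \emph{record} of a vertex $v\notin X$ is $\mathbf x=(\mathbf x_0,\dots,\mathbf x_M)$, where $\mathbf x_0$ lists the images of its neighbours in $X$, in a fixed order, and $\mathbf x_i$ lists the images of its neighbours embedded in round $i$, in the order they were chosen. These lists have total length at most $\Delta$. The number of possible records is therefore at most
\[\binom{M+1+\Delta}{\Delta}N^\Delta\le2^{M+1}(2N)^\Delta.\]
Let $p(W,v,\mathbf x)$ be the probability that, in the process guided by $W$, the vertex $v$ is never embedded and has record $\mathbf x$. As $G$ is $H$-free, some vertex is always left over. Hence
\begin{equation}\label{union}
|\mathcal W|\le\sum_{v,\mathbf x}\ \sum_{W\in\mathcal W}p(W,v,\mathbf x).
\end{equation}

Fix $v$ and $\mathbf x$. For any sequence $(w_1,\dots,w_M)$ of vertices of $G$, put
\[D_i=\Gamma(w_{i+1},\dots,w_M,\mathbf x_0,\dots,\mathbf x_{i-1}),\qquad
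g_i=\begin{cases}2t/|D_i|&\text{if }w_i\in D_i,\\0&\text{otherwise.}\end{cases}\]
We claim that, for every $W\in\mathcal W$,
\begin{equation}\label{product}
p(W,v,\mathbf x)\le g_1g_2\cdots g_M.
\end{equation}
Let $E$ be the event whose probability is on the left. We may assume that this probability is positive. On $E$ we have $C_i(v)=D_i$, so (\ref{witness}) gives $g_i=2t/|D_i|$ for all $i$.

If $\mathbf x_i$ is empty, then $v$ was passed over in round $i$ although none of its neighbours was embedded in that round. Thus $|D_i|<2t$ and $g_i>1$.

Suppose that $\mathbf x_i$ is not empty. On $E$, let $u$ be the first neighbour of $v$ to be embedded in round $i$. Then $|C_i(u)|\ge|D_i|$. Indeed, otherwise $|C_i(v)|>|C_i(u)|\ge2t$, so $v$ would have been reached before $u$ and embedded. Hence $E$ implies the following event $E_i$: some neighbour of $v$ is embedded in round $i$, and the first such neighbour has at least $|D_i|$ candidates and is mapped to the first entry of $\mathbf x_i$. Conditional on any outcome of the earlier rounds, $E_i$ has probability at most $2/|D_i|\le g_i$. Multiplying these estimates proves (\ref{product}).

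The factor $g_i$ depends only on $w_i,\dots,w_M$, and $\sum_{w_i}g_i\le2t$ for every choice of $w_{i+1},\dots,w_M$. Summing $g_1\cdots g_M$ over $w_1$, then over $w_2$, and so on, we see that the inner sum in (\ref{union}) is at most $(2t)^M$. Therefore
\[|\mathcal W|\le t\cdot2^{M+1}(2N)^\Delta(2t)^M\le(8t^2)^M(2N)^\Delta.\qedhere\]
\end{proof}

As in \cite{AKS,C,DS}, vertices of large degree will be placed on a clique. Given $H$ with $t$ vertices and $m$ edges, let $H_0=H$, and form $H_{a+1}$ by deleting a vertex of maximum degree from $H_a$. Writing $\Delta_a$ for the maximum degree of $H_a$, we have
\begin{equation}\label{peel}
\Delta_0+\Delta_1+\dots+\Delta_{t-1}=m.
\end{equation}
In an $H$-free graph, the common neighbourhood of any $a$-clique is $H_a$-free.

\begin{proof}[Proof of Theorem \ref{Cliques}]
Every clique in an $H$-free graph has fewer than $t$ vertices, so we may assume that $t>n$. By (\ref{peel}), some $0\le a\le n-1$ has $\Delta_a\le n-1-a$, as otherwise $m\ge\binom{n+1}2$. There are $O_H(N^a)$ cliques with at most $a$ vertices. By Lemma \ref{Key}, each $a$-clique extends to only $O_H(N^{\Delta_a})$ larger cliques. The total is $O_H(N^{n-1})$.
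\end{proof}

\section{Graphs of given density}\label{Density}

To apply Lemma \ref{Key} we need many monochromatic cliques. We find them by running the Erd\H{o}s--Szekeres process with random choices. This is a known way of counting cliques; see, for example, Feige, Kenyon and Kogan \cite{FKK}. Here the early steps of a run will host the vertices of large degree, while the later steps of the same run supply the cliques.

Throughout this section, $b$ is the least integer with $k^{b-1}\ge8t^2$, and $N_i=k^{i+b-1}$. Thus
\begin{equation}\label{sizes}
N_i\ge8t^2k^i,\qquad 2N_i\le k^{i+b},\qquad k^b<8k^2t^2\le k^5t^2.
\end{equation}
Given colours $c_1,\dots,c_L$, let $S_c(i)$ be the sum of those $j\le i$ for which $c_j=c$.

\begin{lemma}\label{Run}
In every $k$-colouring of the complete graph on $N_L$ vertices there are sets $U_L\supset\dots\supset U_0$, vertices $y_i\in U_i\setminus U_{i-1}$ and colours $c_i$ with the following properties for $1\le i\le L$.
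\begin{enumerate}
\item[(i)] Every edge from $y_i$ to $U_{i-1}$ has colour $c_i$.
\item[(ii)] Let $F$ have at most $t$ vertices and maximum degree at most $\Delta$. If $U_i$ contains no copy of $F$ in colour $c$, then $S_c(i)\le(i+b)(\Delta+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|U|=N_i$ and $y\in U$, then some colour joins $y$ to at least $\lceil(N_i-1)/k\rceil=N_{i-1}$ vertices of $U$. For every such pair $(U,y)$, fix such a colour and a set of exactly $N_{i-1}$ such vertices.

Let $U_L$ be the whole vertex set. For $i=L,\dots,1$, choose $y_i$ uniformly from $U_i$, and let $c_i$ and $U_{i-1}$ be the colour and the set fixed for $(U_i,y_i)$. Property (i) always holds.

Given $U_i$, there are $N_iN_{i-1}\cdots N_1$ equally likely continuations $(y_i,\dots,y_1)$. Let $p_i$ be the proportion of them that produce the same string $(c_i,\dots,c_1)$ as the actual run. There are $k^i$ strings, so the probability that $p_i<(2k)^{-i}$ is at most $2^{-i}$. Since $\sum_{i=1}^L2^{-i}<1$, we may fix a run in which $p_i\ge(2k)^{-i}\ge k^{-2i}$ for all $i$.

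To check (ii), let $J=\{j\le i:c_j=c\}$, which we may assume is non-empty. In any continuation from $U_i$ that produces our string, the entries indexed by $J$ form an ordered clique of colour $c$ in $U_i$. A given ordered clique arises from at most $\prod_{j\le i,\,j\notin J}N_j$ continuations. By (\ref{sizes}), the number of ordered $|J|$-cliques of colour $c$ in $U_i$ is therefore at least
\[k^{-2i}\prod_{j\in J}N_j\ge(8t^2)^{|J|}\,k^{S_c(i)-2i}.\]
By Lemma \ref{Key} and (\ref{sizes}), it is at most $(8t^2)^{|J|}k^{(i+b)\Delta}$. Hence $S_c(i)\le(i+b)\Delta+2i$, which gives (ii).
\end{proof}

For graphs of given maximum degree, only the first set in the run is needed.

\begin{proof}[Proof of Theorem \ref{Degree}]
Apply Lemma \ref{Run} with $L=2k(\Delta+2)+b$. Some colour $c$ has
\[S_c(L)\ge\frac{L^2}{2k}>\frac{(L+b)(L-b)}{2k}=(L+b)(\Delta+2),\]
so this colour contains $H$. By (\ref{sizes}), $N_L\le t^4k^{2k\Delta+4k+9}\le t^4k^{2k(\Delta+5)}$.
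\end{proof}

For the main theorem we use every set in the run. We have no control over the order in which the colours appear, but a convexity argument shows that this does not matter.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $L=\lfloor2k\sqrt m\rfloor+2b+8k+1$. By (\ref{sizes}),
\[N_L\le k^{2k\sqrt m+8k+3b}\le t^6k^{2k\sqrt m+8k+15}\le t^6k^{2k(\sqrt m+8)}.\]
Suppose that a $k$-colouring on $N_L$ vertices has no monochromatic $H$, and apply Lemma \ref{Run}.

For $1\le i\le L$, let $a(i)$ be the number of $j>i$ with $c_j=c_i$. The corresponding vertices $y_j$ form a clique of colour $c_i$, joined in that colour to all of $U_i$. Hence $a(i)<t$, and $U_i$ contains no copy of $H_{a(i)}$ in colour $c_i$. By property (ii),
\[\Delta_{a(i)}+2\ge\frac{S_{c_i}(i)}{i+b}.\]
The pairs $(c_i,a(i))$ are distinct, so each value of $a(i)$ occurs at most $k$ times. Summing over $i$ and using (\ref{peel}), we obtain
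\begin{equation}\label{sum}
km+2L\ge\sum_{i=1}^L\frac{S_{c_i}(i)}{i+b}.
\end{equation}

Put $Q_i=\sum_cS_c(i)^2$, with $Q_0=0$. Only the term for $c_i$ changes at step $i$, so
\[Q_i-Q_{i-1}=2iS_{c_i}(i)-i^2\le2iS_{c_i}(i).\]
Also, by the Cauchy--Schwarz inequality,
\[Q_i\ge\frac1k(1+2+\dots+i)^2=\frac1k(1^3+2^3+\dots+i^3).\]
The weights $\omega_i=1/(2i(i+b))$ are positive and decreasing. By partial summation, $\sum_i\omega_i(Q_i-Q_{i-1})$ is a linear combination of $Q_1,\dots,Q_L$ with positive coefficients. We may therefore replace each $Q_i$ by its lower bound, which gives
\[\sum_{i=1}^L\frac{S_{c_i}(i)}{i+b}\ge\sum_{i=1}^L\omega_i(Q_i-Q_{i-1})
\ge\frac1{2k}\sum_{i=1}^L\frac{i^2}{i+b}\ge\frac1{2k}\sum_{i=1}^L(i-b)\ge\frac{L(L-2b)}{4k}.\]
Together with (\ref{sum}), this yields $L(L-2b-8k)\le4k^2m$. But both factors on the left exceed $2k\sqrt m$, a contradiction.

The statement about density follows by taking $k=2$ and using $m\le\rho t^2/2$.
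\end{proof}

\section{Graphs of given degeneracy}\label{Degeneracy}

In this section $H$ has $t$ vertices and degeneracy $d\ge1$, so that $d<t$. Put
\[s=\lceil\log(t/d)\rceil,\qquad n=8ds.\]
We first show that a graph with many cliques of order $2n$ contains $H$. We then show that, in a two-colouring with no monochromatic $H$, such cliques appear long before Ramsey's theorem guarantees them. The first step applies Lemma \ref{Key} to each layer of a standard decomposition of $H$, used also in \cite{L,CL}.

\begin{lemma}\label{Layers}
An $H$-free graph $G$ on $N\ge144t^4$ vertices has at most $(48t^2N^{3/2})^n$ ordered $2n$-cliques.
\end{lemma}

\begin{proof}
Let $V_1=V(H)$, and let $V_{i+1}$ be the set of vertices of degree greater than $4d$ in $H[V_i]$. Since $H[V_i]$ has at most $d|V_i|$ edges, $|V_{i+1}|\le|V_i|/2$. Hence $|V_s|\le2d$, and so $V_{s+1}=\emptyset$.

Let $\beta=12t^2\sqrt N$, and note that $\beta\le N$. Call every subset of $V(G)$ \emph{$0$-rich}. Call $U$ \emph{$(j+1)$-rich} if $U\cap\Gamma(w)$ is $j$-rich for at least $\beta$ vertices $w\in U$. By induction, a $(j+1)$-rich set is $j$-rich, and a superset of a $j$-rich set is $j$-rich. Let $h(U)$ be the largest $j$ for which $U$ is $j$-rich.

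We claim that, for $0\le j\le s$, every $8dj$-rich set $U$ contains a copy of $H[V_{s+1-j}]$. This is trivial for $j=0$. If $j\ge1$, then $U$ contains at least
\[\beta^{8d}>(8t^2)^{8d}(2N)^{4d}\]
ordered $8d$-cliques whose common neighbourhood in $U$ is $8d(j-1)$-rich. By induction, each of these neighbourhoods contains $H[V_{s+2-j}]$. The claim now follows from Lemma \ref{Key}, applied to $G[U]$ and $H[V_{s+1-j}]$ with $X=V_{s+2-j}$, $\Delta=4d$ and $M=8d$.

As $G$ is $H$-free, we conclude that $h(V(G))<n$. Build an ordered $2n$-clique one vertex at a time, and follow the value of $h$ on the common neighbourhood of the vertices chosen so far. This value never increases, so it drops at fewer than $n$ steps. At a step where it does not drop, there are fewer than $\beta$ choices for the next vertex, by the maximality in the definition of $h$. At any other step there are at most $N$ choices. There are at most $4^n$ possibilities for the set of steps with a drop. Since $\beta\le N$, the number of ordered $2n$-cliques is at most $(4N\beta)^n$, as required.
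\end{proof}

Let $R(p,q)$ be the least $N$ such that every red/blue colouring of $K_N$ contains a monochromatic $H$, a red $K_p$ or a blue $K_q$. This function is symmetric and non-decreasing, and $R(2d,2d)\le r(K_{2d})\le2^{4d}$. Put $M_i=(2^i+1)d$, so that $M_0=2d$ and $M_{i+1}=2M_i-d$.

The next lemma adapts the induction step of \cite[Theorem 3.1]{C}, which combines the greedy embedding of Graham, R\"odl and Ruci\'nski \cite{GRR} with an idea of Erd\H{o}s and Szemer\'edi \cite{ES72}.

\begin{lemma}\label{Doubling}
For all $p\ge1$ and $i\ge0$,
\[R(p,M_{i+1})\le4t^2\,2^{(2i+5)d}\,R(p,M_i).\]
\end{lemma}

\begin{proof}
Write $M=M_i$, $R=R(p,M)$ and $\delta=d/(2M)$, and let $N$ be the right-hand side. Consider a colouring of $K_N$ with no monochromatic $H$ and no red $K_p$. Every set of $R$ vertices then contains a blue $K_M$.

Order the vertices of $H$ as $v_1,\dots,v_t$ so that each has at most $d$ earlier neighbours. Give them disjoint candidate sets $T_1,\dots,T_t$ of size $\lfloor N/t\rfloor$, and try to embed them in red, in this order. For $v_j$, we look for a vertex $x\in T_j$ that has at least $\delta|T_l|$ red neighbours in $T_l$ for every later neighbour $v_l$ of $v_j$. If there is one, we map $v_j$ to $x$ and replace each such $T_l$ by the red neighbourhood of $x$ in $T_l$. All candidate sets keep size at least $\delta^dN/(2t)$.

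As there is no red $H$, this fails at some $v_j$. One later neighbour $v_l$ then rules out a set $A\subseteq T_j$ of size at least $|T_j|/t$. Put $B=T_l$. Every vertex of $A$ has fewer than $\delta|B|$ red neighbours in $B$, and
\[|A|,|B|\ge\frac{\delta^dN}{2t^2}\ge2\binom MdR.\]
Here we used that $\delta^{-d}\binom Md\le(2eM^2/d^2)^d\le2^{(2i+5)d}$.

Choose a blue $M$-clique $K$ in $A$. There are fewer than $\delta M|B|=d|B|/2$ red edges between $K$ and $B$, so at least half the vertices of $B$ have at most $d$ red neighbours in $K$. By the pigeonhole principle, there are a $d$-set $K'\subseteq K$ and $R$ vertices of $B$ that are joined in blue to all of $K\setminus K'$. These $R$ vertices contain a blue $K_M$. Adding $K\setminus K'$ gives a blue clique of order $2M-d=M_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Degenerate}]
Let $j=\lceil\log(16s)\rceil$, so that $M_j\ge2n$ and $j=O(\lambda)$. Put $R=R(2n,2n)$. Starting from $R(2d,2d)$ and applying Lemma \ref{Doubling} $j$ times in each colour, we get
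\[\log R\le4d+2\sum_{i=0}^{j-1}\bigl(\log(4t^2)+(2i+5)d\bigr)=O(\lambda^2d+\lambda\log t).\]
It therefore suffices to show that $r(H)\le N$, where $N=2^{14}t^4R^4$.

Suppose that a colouring of $K_N$ has no monochromatic $H$. Every set of $R$ vertices then contains a monochromatic $2n$-clique. By double counting, there are at least $\binom N{2n}/\binom R{2n}\ge(N/R)^{2n}$ such cliques. Applying Lemma \ref{Layers} to both colours gives
\[(N/R)^{2n}\le2(48t^2N^{3/2})^n.\]
Hence $\sqrt N\le96t^2R^2$, whereas $\sqrt N=128t^2R^2$. This contradiction proves the first statement.

The second statement follows from $t/d\le2/\rho$ and $r(H)\ge\max\{2^{d/2},t\}$.
\end{proof}

\section{Conclusion}

Our results fall short of two natural statements. The first is that every graph satisfies the Erd\H{o}s--Szekeres bound for a complete graph with the same number of edges. Theorem \ref{Main} misses this by a factor $\sqrt2$ in the exponent.

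\begin{problem}
Does every graph with $m$ edges and no isolated vertices satisfy $r(H)\le4^{(1+o(1))\sqrt{2m}}$?
\end{problem}

At density $1/2$, Theorem \ref{Main} gives $4^{t+o(t)}$. Any smaller constant in its exponent would thus imply that $r(H)\le(4-\epsilon)^t$ for all large graphs of density $1/2$. That bound was asked for in \cite{C}. It follows from \cite{CGMS}, but we know of no proof that avoids an exponential improvement for complete graphs.

The second statement is the conjecture that $\log r(H)=\Theta(d+\log t)$, which we have not settled. The loss in Theorem \ref{Degenerate} arises because each layer of $H$ uses up its own $8d$ vertices of the guiding clique. A positive answer to the following question would prove the conjecture for any fixed number of colours.

\begin{problem}
Is there a constant $C$ such that Lemma \ref{Layers} holds with $n=Cd$?
\end{problem}

\end{document}
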